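\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\F{\mathbb F}
\def\U{\mathcal U}
\def\B{\mathcal B}
\def\H{\mathcal H}
\def\hF{\widehat F}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem 1}
\newtheorem*{theoremb}{Theorem 2}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{quest}{Question}

\title[Finitely generated groups and the theory of finite groups]{Finitely generated models of the $\forall\exists$ and positive theories of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinite finitely generated groups that satisfy every $\forall\exists$-sentence and every positive sentence true in all finite groups. Each of them is existentially closed in an ultraproduct of its finite quotients. Thus Sabbagh's question on finitely generated pseudofinite groups has an affirmative answer for these two fragments of first-order logic. An effective version of the construction gives an infinite finitely generated periodic group with decidable Diophantine problem.
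\end{abstract}

\maketitle

\section{Introduction}

An infinite group is {\em pseudofinite} if it satisfies all first-order sentences that are true in every finite group. By \L o\'s's Theorem and compactness, these are the infinite groups which share their theory with some ultraproduct of finite groups. The simple ones are understood through the work of Wilson \cite{Wil}, and we refer to \cite{Mac} for a survey of the subject.

The usual way of showing that a group is not pseudofinite is to exhibit a failure of the pigeonhole principle. For each $\ell\ge 1$, every finite group satisfies
\begin{equation}\label{E:PHP}
\forall z\,\exists x\,\exists y\ \big( x^\ell=z \ \vee\ (x\neq y\wedge x^\ell=y^\ell)\big),
\end{equation}
whereas a non-trivial free group or an infinite finitely generated abelian group violates this sentence for a suitable $\ell$. Sabbagh asked whether finite generation is always an obstruction, see \cite[Section 6]{Mac}.

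\begin{quest}
Can an infinite finitely generated group be pseudofinite?
\end{quest}

The partial answers that we know of are all negative. Such a group cannot be solvable, by a result of Kh\'elif, nor solvable-by-(finite exponent), by Ould Houcine and Point \cite{OulPoi}. Palac\'in \cite{Pal} proved that it cannot have finite Pr\"ufer rank, and that it cannot be elementarily equivalent to an ultraproduct of finite groups of bounded rank. Chain conditions on centralizers are treated by Karhum\"aki \cite{Kar} and by Hempel and Karhum\"aki \cite{HemKar}, and ultraproducts of alternating groups by Kh\'elif and Wilson \cite{KheWil}.

Harrison-Trainor and Nies \cite{HarNie} graded pseudofiniteness by quantifier complexity. The lowest level is easy, since the universal sentences true in all finite groups hold in every residually finite group. The next one, that of $\forall\exists$-sentences, already contains \eqref{E:PHP}. Another natural fragment consists of the {\em positive} sentences, which have no negations but any number of alternations of quantifiers. The uniform bounds of Nikolov and Segal \cite{NikSeg} and of Zelmanov \cite{Zel1,Zel2}, on which \cite{OulPoi} and \cite{Pal} depend, are expressed by positive sentences.

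The purpose of this paper is to show that, for both fragments at once, the answer to Sabbagh's question is affirmative. By a $p$-group we mean a group all of whose elements have $p$-power order.

\begin{theorema}
For every prime $p$ there is an infinite two-generator residually finite $p$-group which satisfies every $\forall\exists$-sentence and every positive sentence that is true in all finite groups.
\end{theorema}

This follows from a more precise result, Proposition \ref{P:Main}. It gives continuum many such groups $\Gamma$, each with a sequence of finite quotients $G_n$ such that the diagonal embedding of $\Gamma$ into $\prod_\U G_n$ preserves and reflects a class of formulas containing all existential and all positive ones. In particular, $\Gamma$ is an existentially closed subgroup of a pseudofinite group, and it is elementarily equivalent to a quotient of a pseudofinite group. By contrast, a finitely generated group which is itself a quotient of an ultraproduct of finite groups is finite \cite[Theorem 1.13]{NikSeg}. The pigeonhole principle for polynomial maps and the finite width of commutators and powers hold in $\Gamma$ (Corollary \ref{C:Main}), so these properties cannot be enough to prove that a finitely generated group is finite.

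Recall that the {\em Diophantine problem} for a finitely generated group asks for an algorithm deciding whether a finite system of equations with coefficients in the group has a solution. An effective form of the construction yields:

\begin{theoremb}
For every prime $p$ there is an infinite two-generator residually finite $p$-group with decidable Diophantine problem which satisfies every $\forall\exists$-sentence that is true in all finite groups.
\end{theoremb}

We are not aware of an earlier example of an infinite finitely generated periodic group with decidable Diophantine problem.

The idea of meeting countably many requirements by imposing sparse relations of high degree is due to Golod \cite{Gol}, and it has since been used by Wilson \cite{Wil2}, Myasnikov and Osin \cite{MyaOsi}, and Ershov and Jaikin-Zapirain \cite{ErsJai2}, among others. We organize it as a forcing in the style of Robinson, see \cite{Hod}. The additional difficulty here is that a solution to a system of equations and inequations in a finite $p$-group, such as a non-trivial central element, need not lift to larger groups. We overcome it by working with subdirect products of a finite group and a Golod--Shafarevich group. The finite factor remembers the inequations, while the equations are imposed on the other factor at a small cost.

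These results fall short of answering Sabbagh's question for the full first-order theory. We do not know whether any of our groups is pseudofinite, and Remark \ref{R:Limit} indicates where the method stops.

\section{Preliminaries on pro-$p$ groups and formulas}

Fix a prime $p$ and an integer $d\ge 2$. Let $F$ be the free group on $a_1,\ldots,a_d$, regarded as a dense subgroup of its pro-$p$ completion $\hF$. The assignment $a_i\mapsto 1+X_i$ embeds $\hF$ into the units of the ring $\F_p\langle\langle X_1,\ldots,X_d\rangle\rangle$ of non-commutative power series. The {\em degree} of $g\in \hF$ is the least degree of a monomial occurring in $g-1$, with $\deg 1=\infty$. The sets
$$
D_m=\{g\in\hF \,:\, \deg g\ge m\}
$$
are open normal subgroups and form a base of neighbourhoods of the identity. Note that the finite group $\hF/D_m$, together with the map from $F$ onto it, can be computed from $m$ by truncating power series.

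For a finite subset $R$ of $\hF$, we write $\overline R$ for the closed normal subgroup generated by $R$. Given a rational number $0<\tau<1$, the {\em weight} of $R$ is
$$
\wt(R)=\sum_{r\in R}\tau^{\deg r}.
$$
We shall use the theorem of Golod and Shafarevich in the form due to Vinberg, see \cite[Section 3.1]{Ers}.

\begin{fact}\label{F:GS}
If $\wt(R)<d\tau-1$, then $\hF/\overline R$ is infinite.
\end{fact}

A finite presentation $\langle a_1,\ldots,a_d \mid R_0\rangle$, with $R_0\subseteq F$, is a {\em Golod--Shafarevich presentation} if $\wt(R_0)<d\tau-1$ for some such $\tau$. For instance, one may take $d=2$, $R_0=\emptyset$ and $\tau=2/3$.

From now on, formulas are written in the language of groups enlarged by constants for $a_1,\ldots,a_d$. Every quotient of $F$ or of $\hF$ is a structure for this language, and every element of a quotient of $F$ is named by a closed term. Thus, in such a quotient a formula with parameters can be treated as a sentence. We use the same letter for an element and for its image in a quotient.

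A formula is {\em positive} if it is built from equations by means of $\wedge$, $\vee$, $\exists$ and $\forall$. Positive formulas are preserved by surjective homomorphisms, and we use this constantly. We call a formula {\em basic} if it has the form
\begin{equation}\label{E:Basic}
\exists \bar x\,(\theta\wedge\neg\psi),\qquad\text{with}\qquad \theta \ = \ \forall\bar y\,(u_1=1\wedge\ldots\wedge u_s=1),
\end{equation}
where the $u_i$ are terms and $\psi$ is an arbitrary positive formula. The tuples $\bar x$ and $\bar y$ may be empty, and either conjunct may be omitted. Let $\B$ be the class of Boolean combinations of basic formulas. Every existential formula is equivalent to a disjunction of basic ones, and every positive formula is equivalent to the negation of a basic one. Hence, up to equivalence, $\B$ contains all existential, universal and positive formulas.

The next lemma says that a solution to a positive formula in a sufficiently large finite quotient is close to a tuple which is a solution in all of them.

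\begin{lemma}\label{L:Approx}
Let $\H$ be a non-empty family of open normal subgroups of $\hF$ closed under finite intersections, let $\theta(x_1,\ldots,x_k)$ be a positive formula and let $m\ge 1$. Put
$$
Y=\{\bar c\in\hF^k \,:\, \hF/H\models\theta(\bar c)\text{ for all }H\in\H\}.
$$
Then there is some $H_0\in\H$ such that every $\bar b\in\hF^k$ with $\hF/H_0\models\theta(\bar b)$ is congruent modulo $D_m$ to a tuple from $Y$.
\end{lemma}

\begin{proof}
For $H\in\H$, the set $Y_H$ of tuples satisfying $\theta$ in $\hF/H$ is a union of cosets of $H^k$, so it is closed. Since $\theta$ is positive, $H'\le H$ implies $Y_{H'}\subseteq Y_H$. The intersection of the sets $Y_H$ is $Y$, which is contained in the open set $Y\cdot D_m^{\,k}$, where $D_m^{\,k}$ denotes the Cartesian power. By compactness, a single $Y_{H_0}$ is already contained in this open set.
\end{proof}

Finally, we record the following consequence of \cite[Theorems 1.2 and 1.4]{NikSeg} and of the solution to the restricted Burnside problem \cite{Zel1,Zel2}. It is only needed for Corollary \ref{C:Main}.

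\begin{fact}\label{F:Width}
For every $e\ge 1$ there is an integer $\delta=\delta(d,e)$ such that, in any $d$-generator finite group $G$, each element of $[G,G]$ is a product of $\delta$ commutators, each element of the subgroup $G^e$ generated by the $e$th powers is a product of $\delta$ such powers, and $G^e$ has index at most $\delta$.
\end{fact}

\section{Proof of the Theorems}

Fix a Golod--Shafarevich presentation $\langle a_1,\ldots,a_d\mid R_0\rangle$ and a corresponding $\tau$. A {\em condition} is a pair $\pi=(K,R)$, where $K$ is an open normal subgroup of $\hF$ and $R$ is a finite subset of $\hF$ with $\wt(R)<d\tau-1$. We put
$$
N_\pi=K\cap\overline R .
$$
Thus $\hF/N_\pi$ is a subdirect product of the finite group $\hF/K$ and the group $\hF/\overline R$, which is infinite by Fact \ref{F:GS}.

An open normal subgroup $H$ of $\hF$ is {\em admissible} for $\pi$ if $N_\pi\le H\le K$. The admissible subgroups are closed under finite intersections, and their intersection is $N_\pi$. A condition $\pi'=(K',R')$ {\em extends} $\pi$ if $K'$ is admissible for $\pi$ and $R\subseteq R'$. In that case $N_\pi\le N_{\pi'}$, so every subgroup admissible for $\pi'$ is admissible for $\pi$. In particular, extension is transitive. Note also that if $H$ is admissible for $\pi$, then $(H,R)$ extends $\pi$.

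We say that $\pi$ {\em forces} a sentence if the sentence holds in $\hF/H$ for every $H$ admissible for $\pi$. Whatever is forced by a condition is forced by all its extensions. Moreover, if a positive sentence fails in $\hF/K$, then $(K,R)$ forces its negation.

We first see that witnesses for positive formulas can be found in the abstract group $F$.

\begin{lemma}\label{L:Pos}
Let $\varphi(x)$ be a positive formula. Every condition has an extension which either forces $\neg\exists x\,\varphi(x)$, or forces $\varphi(w)$ for some $w\in F$.
\end{lemma}

\begin{proof}
Let $\pi=(K,R)$ be a condition and choose $m$ with $\wt(R)+\tau^m<d\tau-1$. Apply Lemma \ref{L:Approx} to $\varphi$ and to the family of admissible subgroups, obtaining $Y$ and $H_0$. If $Y$ is empty, then $\exists x\,\varphi(x)$ fails in $\hF/H_0$, and so $(H_0,R)$ forces its negation.

Otherwise, take $c\in Y$. Since $F$ is dense, there is some $w\in F$ such that $r=c^{-1}w$ belongs to $K\cap D_m$. Then $\pi'=(K,R\cup\{r\})$ is a condition extending $\pi$, and $r\in N_{\pi'}$. If $H$ is admissible for $\pi'$, then $w$ and $c$ have the same image in $\hF/H$, and this image satisfies $\varphi$ because $H$ is admissible for $\pi$. Hence $\pi'$ forces $\varphi(w)$.
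\end{proof}

The following lemma is the main step, and the reason for keeping the two components of a condition apart.

\begin{lemma}\label{L:Basic}
Let $\sigma=\exists\bar x\,(\theta(\bar x)\wedge\neg\psi(\bar x))$ be a basic sentence. Every condition has an extension which either forces $\neg\sigma$, or forces $\theta(\bar w)\wedge\neg\psi(\bar w)$ for some tuple $\bar w$ from $F$.
\end{lemma}

\begin{proof}
Write $\bar x=(x_1,\ldots,x_k)$ and let $\theta$ be as in \eqref{E:Basic}. Given a condition $\pi=(K,R)$, choose $m$ with $\wt(R)+k\tau^m<d\tau-1$. Apply Lemma \ref{L:Approx} to $\theta$, to $m$ and to the family of admissible subgroups, obtaining $Y$ and $H_0$. If $\sigma$ fails in $\hF/H$ for every admissible $H\le H_0$, then $(H_0,R)$ forces $\neg\sigma$.

So assume that $\sigma$ holds in $\hF/H$ for some admissible $H\le H_0$. As $F$ maps onto $\hF/H$, there is a tuple $\bar w$ from $F$ with
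$$
\hF/H\models\theta(\bar w)\wedge\neg\psi(\bar w).
$$
Then $\theta(\bar w)$ also holds in $\hF/H_0$. By the choice of $H_0$, there is some $\bar c\in Y$ such that $r_j=c_j^{-1}w_j$ belongs to $D_m$ for $j=1,\ldots,k$. Put $R'=R\cup\{r_1,\ldots,r_k\}$. By the choice of $m$, the pair $\pi'=(H,R')$ is a condition, and it extends $\pi$. We stress that the elements $r_j$ are not required to lie in $H$.

Since $\psi(\bar w)$ is positive and fails in $\hF/H$, the condition $\pi'$ forces $\neg\psi(\bar w)$. To see that it forces $\theta(\bar w)$, fix $i\le s$ and an arbitrary tuple $\bar g$ from $\hF$. On the one hand, $u_i(\bar w,\bar g)\in H$, because $\theta(\bar w)$ holds in $\hF/H$. On the other hand, as $\bar c\in Y$, the element $u_i(\bar c,\bar g)$ lies in every subgroup admissible for $\pi$, and hence in $N_\pi\le\overline{R'}$. Since $\bar w$ and $\bar c$ are congruent modulo $\overline{R'}$, we get $u_i(\bar w,\bar g)\in\overline{R'}$. Therefore
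$$
u_i(\bar w,\bar g)\in H\cap\overline{R'}=N_{\pi'}.
$$
It follows that $\theta(\bar w)$ holds modulo every subgroup admissible for $\pi'$.
\end{proof}

\begin{lemma}\label{L:Easy}
Let $\pi=(K,R)$ be a condition.
\begin{enumerate}[\rm (i)]
\item For every $n$ and all large enough $l$, the subgroup $K\cap\overline R D_l$ is admissible for $\pi$ and has index at least $n$ in $\hF$.
\item For every $g\in F$, some extension of $\pi$ forces $g^{p^e}=1$ for some $e$.
\item There is some $w\in F$ such that one extension of $\pi$ forces $w=1$ and another forces $w\neq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility in (i) is clear. The subgroups $\overline R D_l$ decrease with intersection $\overline R$, which has infinite index, so their indices tend to infinity.

Now choose $m$ with $\wt(R)+\tau^m<d\tau-1$. For any $w\in F\cap K\cap D_m$, the condition $(K,R\cup\{w\})$ extends $\pi$ and forces $w=1$. For (ii), take $w=g^{p^e}$ with $e$ large. For (iii), note that $(K\cap D_m)\setminus N_\pi$ is open, and that it is non-empty since $N_\pi$ has infinite index. Take $w\in F$ in this set. Then $w\notin H$ for some admissible $H$, and $(H,R)$ forces $w\neq 1$.
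\end{proof}

We can now prove the result from which Theorem 1 will be deduced.

\begin{prop}\label{P:Main}
Let $\Delta$ be a group with a Golod--Shafarevich presentation. Then $\Delta$ has an infinite quotient $\Gamma$ which is a $p$-group and has a descending chain of normal subgroups $\Gamma_n$, of finite index and with trivial intersection, such that the groups $G_n=\Gamma/\Gamma_n$ have the following property. For every formula $\beta(\bar x)$ in $\B$ and every tuple $\bar g$ from $\Gamma$,
$$
\Gamma\models\beta(\bar g)\quad\Longleftrightarrow\quad G_n\models\beta(\bar g)\ \text{ for all large enough } n.
$$
Moreover, there are $2^{\aleph_0}$ pairwise non-isomorphic such quotients $\Gamma$.
\end{prop}

\begin{proof}
There are only countably many formulas and elements of $F$. Hence, starting from $\pi_0=(\hF,R_0)$, we can choose conditions $\pi_n=(K_n,R_n)$, each extending the previous one, in such a way that:
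\begin{enumerate}[(a)]
\item for every positive formula $\varphi(x)$, some $\pi_n$ is as in Lemma \ref{L:Pos};
\item for every basic sentence $\sigma$, some $\pi_n$ is as in Lemma \ref{L:Basic};
\item for every $g\in F$, some $\pi_n$ forces that a $p$-power of $g$ is trivial;
\item the indices $[\hF:K_n]$ tend to infinity.
\end{enumerate}
For (c) and (d) we use Lemma \ref{L:Easy}. Put
$$
\Gamma=F\Big/\Big(F\cap\bigcap_n K_n\Big),
$$
and let $\Gamma_n$ be the image of $F\cap K_n$ in $\Gamma$. By density, $G_n=\Gamma/\Gamma_n$ is the group $\hF/K_n$. For $n\ge n_0$ the subgroup $K_n$ is admissible for $\pi_{n_0}$, so whatever is forced by $\pi_{n_0}$ holds in $G_n$. In particular, every $K_n$ contains $R_0$, and so $\Gamma$ is a quotient of $\Delta$. It is a $p$-group by (c) and it is infinite by (d).

Since the elements of $\Gamma$ are named by closed terms, it is enough to consider sentences. The rest of the proof has three parts.

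{\em First part (Positive sentences).} We claim that a positive sentence holds in $\Gamma$ if and only if it holds in every $G_n$. One implication is clear, as $G_n$ is a quotient of $\Gamma$. Note also that $G_n$ is a quotient of $G_{n+1}$, so a positive sentence true in infinitely many $G_n$ is true in all of them. We prove the other implication by induction on the number of connectives and quantifiers.

For an equation it is the definition of $\Gamma$, and conjunctions are immediate. If a disjunction holds in every $G_n$, then one of the two disjuncts holds in infinitely many of them, hence in all of them, and hence in $\Gamma$. If $\forall x\,\varphi(x)$ holds in every $G_n$, then so does $\varphi(w)$ for each $w\in F$. By induction $\varphi(w)$ holds in $\Gamma$ for each $w\in F$, that is, $\Gamma\models\forall x\,\varphi(x)$. Finally, suppose that $\exists x\,\varphi(x)$ holds in every $G_n$. Then no $\pi_n$ forces its negation, so by (a) some $\pi_n$ forces $\varphi(w)$ with $w\in F$. Thus $\varphi(w)$ holds in every $G_n$, and by induction it holds in $\Gamma$. This proves the claim.

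{\em Second part (Basic sentences).} Let $\sigma=\exists\bar x\,(\theta(\bar x)\wedge\neg\psi(\bar x))$ be basic, and recall that both $\theta$ and $\psi$ are positive. By the first part, for a fixed tuple $\bar w$ from $F$, the truth value of $\theta(\bar w)\wedge\neg\psi(\bar w)$ in $G_n$ is eventually equal to its truth value in $\Gamma$. Hence, if $\sigma$ holds in $\Gamma$, then it holds in $G_n$ for all large $n$. If $\sigma$ fails in $\Gamma$, then no $\pi_n$ can force a sentence $\theta(\bar w)\wedge\neg\psi(\bar w)$. So by (b) some $\pi_n$ forces $\neg\sigma$, and $\sigma$ fails in $G_n$ for all large $n$.

Therefore the truth value of a basic sentence in $G_n$ is eventually its truth value in $\Gamma$. This passes to Boolean combinations, which gives the required equivalence.

{\em Third part (Counting).} Between any two steps of the construction we may insert either of the two extensions given by Lemma \ref{L:Easy}(iii). This produces a binary tree of conditions all of whose branches satisfy (a)--(d), and different branches give different kernels in $F$. A countable group is a quotient of $F$ in only countably many ways, so we obtain $2^{\aleph_0}$ isomorphism classes.
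\end{proof}

Let us spell out some consequences. By a {\em polynomial map} $\Gamma^k\to\Gamma^k$ we mean a map given by a $k$-tuple of words with coefficients in $\Gamma$.

\begin{cor}\label{C:Main}
Let $\Gamma$ and $G_n$ be as in Proposition \ref{P:Main}, and let $\U$ be a non-principal ultrafilter on $\mathbb N$.
\begin{enumerate}[\rm (i)]
\item The diagonal map embeds $\Gamma$ as an existentially closed subgroup of $\prod_\U G_n$.
\item The group $\Gamma$ is elementarily equivalent to a quotient of a pseudofinite group.
\item A positive formula holds of a tuple in $\Gamma$ if and only if it holds of its image in every finite quotient of $\Gamma$.
\item A polynomial map $\Gamma^k\to\Gamma^k$ is injective if and only if it is surjective.
\item The commutator word and all power words have finite width in $\Gamma$, and each $\Gamma^e$ has finite index.
\item The upper central series $1<Z_1(\Gamma)<Z_2(\Gamma)<\cdots$ is strictly increasing.
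\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from \L o\'s's Theorem. Likewise, $\Gamma$ satisfies every positive sentence true in the infinite group $\prod_\U G_n$. Hence, by Lyndon's homomorphism theorem, some elementary extension of $\prod_\U G_n$ maps onto an elementary extension of $\Gamma$, see the proof of \cite[Theorem 3.2.4]{ChanKei}. This gives (ii). Part (iii) is immediate.

For (iv), injectivity is a universal statement and surjectivity is a positive one. So each of them holds in $\Gamma$ exactly when it holds in all large $G_n$, where the two are equivalent.

For (v), take $\delta$ as in Fact \ref{F:Width}. There are positive sentences asserting that a product of $\delta+1$ commutators is a product of $\delta$ commutators, that the same is true of $e$th powers, and that among any $\delta+1$ elements there are two whose quotient is a product of $\delta$ such powers. They hold in every $G_n$, and so in $\Gamma$.

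For (vi), in a group generated by $a_1,\ldots,a_d$ the subgroup $Z_k$ is defined by the finitely many equations $[x,a_{i_1},\ldots,a_{i_k}]=1$. Hence $Z_{k+1}\neq Z_k$ is expressed by an existential sentence. An infinite finitely generated periodic group is not nilpotent, so the nilpotency classes of the finite $p$-groups $G_n$ tend to infinity. Thus this sentence holds in all large $G_n$.
\end{proof}

The local-global principle in (iii) fails in free groups, already for equations, by a result of Coulbois and Kh\'elif \cite{CouKhe}.

We turn to the effective version. Lemma \ref{L:Approx} is not constructive, but for existential sentences we can do without it.

\begin{prop}\label{P:Eff}
Let $\Delta$ be a group with a Golod--Shafarevich presentation. Then $\Delta$ has an infinite residually finite quotient $\Gamma$ which is a $p$-group, has decidable Diophantine problem, and is existentially closed in an ultraproduct of its finite quotients.
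\end{prop}

\begin{proof}
Fix a computable list $g_1,g_2,\ldots$ of the elements of $F$ and a computable list $\sigma_1,\sigma_2,\ldots$ of all sentences of the form
$$
\exists\bar x\,\big(u_1(\bar x)=1\wedge\ldots\wedge u_s(\bar x)=1\wedge v_1(\bar x)\neq 1\wedge\ldots\wedge v_t(\bar x)\neq 1\big).
$$
Let $s_j$ be the number of equations in $\sigma_j$. Fix a positive rational number $\varepsilon<d\tau-1-\wt(R_0)$, and compute integers $m_j$ with
$$
(s_j+1)\,\tau^{m_j}\le 2^{-j}\varepsilon .
$$
Starting from $(K_0,R_0)=(\hF,R_0)$, we build a sequence of conditions $(K_n,R_n)$ with $R_n\subseteq F$, each extending the previous one. Stage $n\ge 1$ consists of three steps.

{\em Step 1.} Put $K_n=K_{n-1}\cap\overline{R_{n-1}}D_l$, where $l\ge m_n$ is least such that this subgroup has index at least $n$. Such an $l$ exists by Lemma \ref{L:Easy}(i). Write $G_n=\hF/K_n$.

{\em Step 2.} For each $j\le n$ such that $\sigma_j$ holds in $G_n$ and has not been treated before, we {\em treat} $\sigma_j$ as follows. Choose a tuple $\bar w$ from $F$ which witnesses $\sigma_j$ in $G_n$. For each equation $u_i=1$ of $\sigma_j$ we have
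$$
u_i(\bar w)\in K_n\le K_j\le\overline{R_{j-1}}D_{m_j}.
$$
The group $\overline{R_{j-1}}$ and the normal closure of $R_{j-1}$ in $F$ have the same image in $\hF/D_{m_j}$. So we can write $u_i(\bar w)=h_ir_i$, with $h_i$ in the latter normal closure and $r_i\in F\cap D_{m_j}$. We add the $s_j$ elements $r_i$ to the set of relators.

{\em Step 3.} We add to the set of relators a $p$-power of $g_n$ which lies in $K_n\cap D_{m_n}$, and we call the resulting set $R_n$.

Each $\sigma_j$ is treated at most once. Thus the total weight ever added is at most $\sum_j(s_j+1)\tau^{m_j}\le\varepsilon$, and all the pairs $(K_n,R_n)$ are indeed conditions. Moreover, the construction is an algorithm. Each $K_n$ contains a known $D_l$ and is specified by its image in the finite group $\hF/D_l$, in which the image of $\overline{R_{n-1}}$ is just the normal closure of a known finite set. Truth in $G_n$ is decidable, and the remaining choices are made by searches that terminate.

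Define $\Gamma$ from the subgroups $K_n$ as in the proof of Proposition \ref{P:Main}. As there, it is an infinite residually finite quotient of $\Delta$, it is a $p$-group, and it maps onto every $G_n$. We claim that
\begin{equation}\label{E:Treat}
\text{if $\sigma_j$ holds in $G_n$ for some $n\ge j$, then $\sigma_j$ holds in $\Gamma$.}
\end{equation}
Indeed, in this case $\sigma_j$ is treated at some stage $n'\le n$, by means of a tuple $\bar w$. The elements $v_i(\bar w)$ are non-trivial in $G_{n'}$, and hence in $\Gamma$. The elements $u_i(\bar w)=h_ir_i$ belong to $K_{n'}\cap\overline{R_{n'}}$, which is contained in every later $K_{n''}$. So they are trivial in $\Gamma$, and the claim follows.

Conversely, if $\sigma_j$ holds in $\Gamma$, then it holds in all large $G_n$, with the same witness. Together with \eqref{E:Treat}, this shows that $\Gamma$ is existentially closed in any non-principal ultraproduct of the groups $G_n$.

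Finally, given a finite system of equations with coefficients in $\Gamma$, find $j$ such that $\sigma_j$ asserts its solvability, and compute $G_j$. If the system has no solution in $G_j$, then it has none in $\Gamma$, because $\Gamma$ maps onto $G_j$. If it has a solution in $G_j$, then it has one in $\Gamma$ by \eqref{E:Treat}. This decides the Diophantine problem.
\end{proof}

\begin{remark}
The freedom in the choice of $\Delta$ gives further examples. By Ershov and Jaikin-Zapirain \cite{ErsJai1}, for all sufficiently large $p$ the group
$$
\langle a_1,\ldots,a_9 \mid a_i^p,\ [a_i,a_j,a_j]\ \ (i\neq j)\rangle
$$
has Kazhdan's property (T). This is a Golod--Shafarevich presentation, since for $\tau=1/5$ and $p\ge 3$ its weight is at most $72/125+9\cdot 5^{-p}<4/5$. Hence, for such $p$, the groups in Propositions \ref{P:Main} and \ref{P:Eff} can be taken to have property (T).
\end{remark}

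\begin{remark}\label{R:Limit}
If the conclusion of Lemma \ref{L:Pos} held for arbitrary formulas $\varphi$, then by the Tarski--Vaught test the same construction would make $\Gamma$ an elementary subgroup of $\prod_\U G_n$. We cannot prove this even for formulas $\forall\bar y\,(u(x,\bar y)=1\rightarrow v(x,\bar y)=1)$, because a new relation may create new solutions to $u=1$. In particular, we do not know whether an infinite finitely generated group can satisfy all the $\exists\forall$-sentences true in finite groups.
\end{remark}

It only remains to deduce the two theorems.

\begin{proof}[Proof of Theorems 1 and 2]
Let $\Delta$ be the free group of rank two, with $R_0=\emptyset$ and $\tau=2/3$, and let $\Gamma$ be given by Proposition \ref{P:Main}. Consider a sentence $\forall\bar x\,\beta(\bar x)$, with $\beta$ in $\B$, which is true in all finite groups. For each tuple $\bar g$ from $\Gamma$, the formula $\beta(\bar g)$ holds in every $G_n$, and hence in $\Gamma$. So the sentence holds in $\Gamma$. Up to equivalence, all $\forall\exists$-sentences and all positive sentences have this form, which proves Theorem 1.

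For Theorem 2, let $\Gamma$ be given by Proposition \ref{P:Eff} for the same $\Delta$. A $\forall\exists$-sentence true in all finite groups holds in every ultraproduct of finite groups, and therefore in every existentially closed subgroup of such an ultraproduct. Thus it holds in $\Gamma$.
\end{proof}

\end{document}
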